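# The higher BNSR invariants of surface braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all Bieri–Neumann–Strebel–Renz invariants $\Sigma^m$, homotopical and homological, of the pure braid groups of the torus and the Klein bottle. For a closed surface $M$ of Euler characteristic $e(M)<0$, orientable or not, we compute $\Sigma^m(P_n(M))$ for all $n$ and all $m\le -e(M)$, and show that the formula fails in the next degree. We also compute all the invariants of the full braid groups of all closed aspherical surfaces.

## 1. Introduction

Throughout, $M$ is a closed connected surface other than $S^2$ and $\mathbb RP^2$, and
$$d=-e(M)\ge 0 .$$
Let $\Delta\subset M^n$ be the union of the diagonals $\{x_i=x_j\}$, and let $X=\mathrm{Conf}_n(M)=M^n\setminus\Delta$. The pure and full braid groups are $P_n(M)=\pi_1X$ and $B_n(M)=\pi_1(X/S_n)$.

The inclusion $X\subset M^n$ identifies $\mathrm{Hom}(P_n(M),\mathbb R)$ with $H^1(M;\mathbb R)^n$; see [PS, §3]. We therefore write characters as $\chi=(\chi_1,\dots,\chi_n)$. A nonempty set $B\subset\{1,\dots,n\}$ is *zero-sum* if $\sum_{i\in B}\chi_i=0$. Put

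- $s(\chi)=\#\{i:\chi_i\neq0\}$;
- $p(\chi)=$ the largest number of pairwise disjoint zero-sum sets.

For $\chi\ne0$, let $\nu(\chi)$ be the least $m$ with $[\chi]\notin\Sigma^m(P_n(M))$, or $\infty$ if there is none. Define $\nu_{\mathbb Z}(\chi)$ in the same way from the homological invariants $\Sigma^m(P_n(M);\mathbb Z)$. These two functions determine all the invariants.

### Previous results

Koban, McCammond and Meier [KMM] computed $\Sigma^1$ for the pure braid groups of the disc. Zaremsky [Za] obtained partial results on their higher invariants.

Pereiro and Sgobbi [PS] computed $\Sigma^1$ for the pure and full braid groups of the sphere, projective plane, torus and Klein bottle. Their main theorem concerns the last two surfaces. It says that $[\chi]\notin\Sigma^1(P_n(M))$ exactly when $\chi_i=-\chi_j$ for some $i\ne j$ and all other coordinates vanish. They leave open the surfaces with $d>0$.

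Recently Liu [Li] described $\Sigma^1$ of every quasi-projective group in terms of orbifold fibrations, extending Delzant's theorem [De]; see also [Ro]. For orientable $M$ this reduces the computation of $\Sigma^1$ to a classification of fibrations of $X$. For the torus, the first characteristic and resonance varieties of $X$ are computed in [Di, Su].

For the surfaces considered here, these results concern degree one. I know of no earlier computation of the invariants with $m\ge2$ for general $n$.

### New results

**Theorem A.** *Let $M$ be the torus or the Klein bottle. For every $n$ and every $\chi\ne0$,*
$$\nu(\chi)=\nu_{\mathbb Z}(\chi)=\begin{cases}\infty&\text{if }\chi_1+\dots+\chi_n\ne0,\\ n-p(\chi)&\text{if }\chi_1+\dots+\chi_n=0.\end{cases}$$

Thus, for $1\le m\le n-1$, we have $[\chi]\notin\Sigma^m(P_n(M))$ if and only if $\{1,\dots,n\}$ can be partitioned into $n-m$ zero-sum sets. The complement of $\Sigma^m$ is a union of great subspheres, one for each partition into $n-m$ blocks. They have dimension $2m-1$ for the torus and $m-1$ for the Klein bottle. The case $m=1$ is the main theorem of [PS]. It also follows that
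$$\Sigma^1\supsetneq\Sigma^2\supsetneq\dots\supsetneq\Sigma^{n-1}=\Sigma^\infty .$$

**Theorem B.** *Suppose $d>0$. For every $n$ and every $\chi\ne0$,*
$$\max\big\{\,n-p(\chi),\ \min\{s(\chi),d+1\}\big\}\ \le\ \nu(\chi)\ \le\ \nu_{\mathbb Z}(\chi)\ \le\ s(\chi).$$
*In particular, for all $m\le d$,*
$$\Sigma^m(P_n(M))=\Sigma^m(P_n(M);\mathbb Z)=\{[\chi]: s(\chi)>m\}.\tag{1}$$
*If $n\le d+1$, then (1) holds for every $m$. If $n\ge d+2$, then (1) fails for $m=d+1$: the character $(-\xi,\xi,\dots,\xi,0,\dots,0)$, with $d+1$ copies of $\xi\neq0$, has $s=d+2$ and $\nu=\nu_{\mathbb Z}=d+1$.*

**Theorem C.** *If $d>0$, then $\Sigma^{n-1}(B_n(M))$ is the whole character sphere and $\Sigma^n(B_n(M);\mathbb Z)$ is empty. Hence the commutator subgroup of $B_n(M)$ is of type $F_{n-1}$ but not of type $FP_n$. If $d=0$, then every $\Sigma^m(B_n(M))$ is the whole sphere.*

For $d>0$, $m>d$ and $n\ge d+2$, Theorem B gives only bounds on $\Sigma^m(P_n(M))$. The sphere is not treated here.

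### Method

We represent $\chi$ by a closed 1-form on $M^n$ and add a small logarithmic repulsion between the points. We bound the Morse indices of the resulting form using the Levi form, as in Andreotti–Frankel [AF]. Complex Morse theory has been applied to finiteness properties in, for example, [DPS, LP].

The difficulty is that a zero-sum cluster of points can move freely in $M$, and each such cluster can lower the index by one. For $d=0$ this loss really occurs. For $d>0$ we show that a zero of order $d$ attracts the clusters strongly enough to prevent it, provided at most $d+1$ points are involved.

The upper bounds come from twisted homology, following the principle of [PaS, LS].

## 2. Quoted facts

Let $G$ have a finite classifying complex $K$, and let $\chi:G\to\mathbb R$ be nonzero. Choose a continuous $h:\tilde K\to\mathbb R$ with $h(gy)=\chi(g)+h(y)$. By definition, $[\chi]\in\Sigma^m(G)$ if for each $t$ there is $t'\le t$ such that every sphere of dimension $<m$ in $\{h\ge t\}$ is null-homotopic in $\{h\ge t'\}$. Using reduced homology instead defines $\Sigma^m(G;\mathbb Z)$.

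We use the following standard facts.

**(F1)** $\Sigma^m(G)\subset\Sigma^m(G;\mathbb Z)$. Both sets are open in the character sphere and invariant under $\mathrm{Aut}(G)$. Membership is unchanged by restricting $\chi$ to a subgroup of finite index [BR, Re].

**(F2)** A subgroup $N\supset[G,G]$ is of type $F_m$ (respectively $FP_m$) if and only if the class of every nonzero character vanishing on $N$ lies in $\Sigma^m(G)$ (respectively $\Sigma^m(G;\mathbb Z)$) [BR, Re].

**(F3)** Let $\widehat{\mathbb ZG}_\chi$ be the ring of formal sums $\sum n_gg$ having only finitely many terms with $\chi(g)\le c$, for each $c$. If $[\chi]\in\Sigma^m(G;\mathbb Z)$, then $\widehat{\mathbb ZG}_\chi\otimes_{\mathbb ZG}C_*(\tilde K)$ is exact in degrees $\le m$ (Sikorav; see [Bi, FGS]).

**(F4)** The space $X$ is aspherical. Forgetting strands gives epimorphisms $P_n(M)\to P_k(M)$, for $1\le k\le n$, whose kernels are iterated extensions of $n-k$ finitely generated free groups. Moreover $e(X)=\prod_{i=0}^{n-1}(-d-i)$ [FN].

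## 3. A Morse criterion

Fix a conformal structure on $M$. Changes of conformal coordinate may be holomorphic or antiholomorphic, so $M$ need not be orientable.

The *blocks* of a point $x\in M^n$ are the classes of the relation $x_i=x_j$ on $\{1,\dots,n\}$. We write $x_B\in M$ for the position of the block $B$. An *adapted chart* at $x$ is obtained by choosing disjoint conformal coordinate discs centred at the points $x_B$, and using the disc at $x_B$ for every $i\in B$. It gives complex coordinates $z_1,\dots,z_n$ vanishing at $x$.

A *potential* is a smooth function $\psi:X\to\mathbb R$ for which there are constants $a_{ij}>0$ such that, in every adapted chart at every $x\in M^n$,
$$\psi=-\sum_{i<j,\ x_i=x_j}a_{ij}\log|z_i-z_j|+\theta,\tag{2}$$
where $\theta$ extends smoothly across $\Delta$. Potentials are bounded below.

A conformal change of coordinate changes $\log|z-z'|$ by a smooth function. So a partition of unity gives a symmetric smooth function $g$ on $\mathrm{Conf}_2(M)$ such that $g-\log|z-z'|$ is smooth across the diagonal in every conformal chart. Call such a $g$ a *logarithmic kernel*. Then $-\sum_{i<j} a_{ij}g(x_i,x_j)$ is a potential.

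The *index* of a zero of a closed 1-form is the number of negative eigenvalues of the Hessian of a local primitive. The zero may be degenerate.

**Proposition 3.1.** *Let $\eta$ be a closed 1-form on $M^n$ representing $\chi\ne0$, let $\psi$ be a potential, and let $r\ge1$. If every zero of $\alpha=\eta+d\psi$ in $X$ has index at least $r$, then $\nu(-\chi)\ge r$.*

*Proof.* **Step 1: a vector field.** Let $x\in\Delta$, and let $V_x$ be the real vector field generating dilations in an adapted chart at $x$. It is tangent to every diagonal meeting the chart. By (2), $\alpha(V_x)$ is the negative constant $-\sum_{i<j,\,x_i=x_j}a_{ij}$ plus a smooth function vanishing at $x$. So $\alpha(V_x)$ is bounded above by a negative constant near $x$.

In particular, the zeros of $\alpha$ form a compact subset of $X$. After a $C^2$-small, compactly supported change of $\psi$, they are nondegenerate, finite in number, and still of index at least $r$.

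Choose a Riemannian metric on $M^n$. Use a partition of unity to patch finitely many $V_x$ near $\Delta$ with the field dual to $-\alpha$ elsewhere. This gives a smooth vector field $V$ on $M^n$ with the following properties:

- $V$ is tangent to all diagonals, so its flow $\Phi_T$ preserves $X$;
- $V$ is dual to $-\alpha$ near the zeros of $\alpha$;
- outside any neighbourhood of these zeros, $\alpha(V)$ is bounded above on $X$ by a negative constant.

Since $V$ has bounded speed, a forward trajectory in $X$ either converges to a zero of $\alpha$ or has $\int\alpha=-\infty$. The trajectories of the first kind form finitely many stable manifolds, each of codimension at least $r$.

**Step 2: moving a skeleton.** Triangulate $M^n$ so that $\Delta$ is a full subcomplex. The barycentric subdivision of an ordered product triangulation will do. Let $K$ be the finite complex of simplices disjoint from $\Delta$. The standard deformation retraction of $X$ onto $K$ moves each point within one simplex. The integral of $\eta$ along any path in a simplex is bounded in absolute value by a constant $C_0$.

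Put $m=r-1$. By general position, the inclusion $K^{(m)}\to X$ is homotopic to a map $f$ that misses the stable manifolds. The integrals of $\alpha$ along the trajectories from $f(y)$ to $\Phi_Tf(y)$ decrease to $-\infty$ as $T\to\infty$. By monotonicity and compactness they do so uniformly in $y$. The integrals of $\eta$ also tend uniformly to $-\infty$, because $\psi$ is bounded below on $X$ and bounded on the image of $f$.

Retract $\Phi_Tf$ into $K$ and take a simplicial approximation $\varphi:K^{(m)}\to K^{(m)}$. These two operations change the integrals of $\eta$ by at most $2C_0$. Let $h$ be a primitive of $\eta$ on $\tilde X$. For large $T$, lifting the whole homotopy gives an equivariant map $\tilde\varphi:\tilde K^{(m)}\to\tilde K^{(m)}$ with
$$h\circ\tilde\varphi\le h-1 .$$
Retracting the homotopy gives an equivariant homotopy in $\tilde K$ from the inclusion to $\tilde\varphi$. By cocompactness it raises $h$ by at most a constant $C_1$.

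**Step 3: filling spheres.** This is the usual $\Sigma^m$-criterion [Re, FGS]. Take a sphere of dimension $<m$ in $\{h\le t\}\subset\tilde K$. Homotope it, within $\{h\le t+C_0\}$, to a simplicial sphere $\sigma$. This bounds a disc $E$ in $\tilde K^{(m)}$.

For large $j$, the disc $\tilde\varphi^jE$ lies in $\{h\le t\}$. The homotopies joining $\sigma,\tilde\varphi\sigma,\dots,\tilde\varphi^j\sigma$ lie in $\{h\le t+C_0+C_1\}$. So the sphere is null-homotopic there, and $[-\chi]\in\Sigma^m$. ∎

All the lower bounds below have hypotheses invariant under $\chi\mapsto-\chi$, so we ignore the sign from now on. We need two more elementary facts.

**Lemma 3.2** (cf. [AF]). *Suppose the Levi form of a real function on $\mathbb C^n$ is negative definite on an $r$-dimensional complex subspace $W$ at a critical point. Then that point has index at least $r$.*

*Proof.* If $H$ is the Hessian, the Levi form is $v\mapsto\frac14(H(v,v)+H(iv,iv))$. A real subspace $P\subset W$ on which $H\ge0$ therefore has $P\cap iP=0$. Hence $\dim_{\mathbb R}P\le r$, while $\dim_{\mathbb R}W=2r$. ∎

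Given closed 1-forms $\omega_1,\dots,\omega_n$ on $M$, write
$$\eta=\sum_i\mathrm{pr}_i^*\omega_i,\qquad \omega_B=\sum_{i\in B}\omega_i .$$
Fix a potential $\psi$. A *limit point* is a limit in $M^n$ of zeros of $\eta+\varepsilon\, d\psi$ along a sequence $\varepsilon\to0^+$. By compactness, an open set containing all limit points contains all zeros of $\eta+\varepsilon\,d\psi$ for small $\varepsilon>0$.

**Lemma 3.3.** *If $x$ is a limit point, then $\omega_B(x_B)=0$ for every block $B$ of $x$.*

*Proof.* In an adapted chart at $x$, consider a constant vector field that translates all coordinates in $B$ by the same vector and fixes the others. It annihilates the logarithms in (2), so $d\psi$ is bounded on it near $x$. Evaluate $\eta+\varepsilon\,d\psi$ on this field and let $\varepsilon\to0$. ∎

## 4. The first lower bound

**Proposition 4.1.** *We always have $\nu(\chi)\ge n-p(\chi)$. If $d=0$ and $\sum_i\chi_i\ne0$, then $\nu(\chi)=\infty$.*

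*Proof.* Choose a metric on $M$, flat if $d=0$, and let $\omega_i$ be the harmonic representative of $\chi_i$. Local primitives of $\eta$ are pluriharmonic in every adapted chart.

If $B$ is zero-sum, then $\omega_B=0$. Otherwise $\omega_B$ is locally the real part of a nonzero holomorphic form, so it has finitely many zeros. If $d=0$ it is then parallel and has no zeros. Let
$$Z=\{x\in M^n:\ \omega_B(x_B)=0\text{ for every block }B\text{ of }x\}.$$
This set is closed, because blocks can only merge in a limit. By Lemma 3.3 it contains all limit points, for any potential.

If $d=0$ and $\sum\chi_i\ne0$, then $Z$ is empty. So $\eta+\varepsilon\,d\psi$ has no zeros for small $\varepsilon$, and Proposition 3.1 applies for every $r$.

In general put $r=n-p(\chi)$. Call $x\in M^n$ *good* for $\psi$ if, in some adapted chart at $x$, the Levi form of the function $\theta$ in (2) has at least $r$ negative eigenvalues at $x$. Goodness is an open condition. Indeed, restricting and recentring the chart gives adapted charts at nearby points, and changes $\theta$ only by pluriharmonic terms.

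We construct a potential for which all of $Z$ is good. Let $Z_l\subset Z$ be the compact set of points with at most $l$ blocks, so $Z_0=\emptyset$. Suppose inductively that $Z_{l-1}$ is good for $\psi$. Then the points of $Z_l$ that are not good form a compact set $C\subset Z_l\setminus Z_{l-1}$.

Let $x\in C$. Nearby points of $Z_l$ have the same blocks as $x$. So in a small adapted chart, $Z_l$ is the complex linear subspace given by
$$z_i=z_j\quad(i,j\text{ in the same block}),\qquad z_i=0\quad(i\text{ in a block that is not zero-sum}).$$
Its dimension is the number of zero-sum blocks of $x$, so its codimension is at least $r$.

Let $\rho_x\ge0$ be the squared distance to this subspace, multiplied by a bump function supported in the chart and equal to $1$ near $x$. For a large constant $A_x$, the point $x$ is good for $\psi-A_x\rho_x$, and hence so is a neighbourhood of $x$. Also $\rho_x$ vanishes on $Z_l$, so its Hessian is positive semidefinite at each point of $Z_l$. Thus subtracting $A_x\rho_x$ from any potential preserves goodness at points of $Z_l$.

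Cover $C$ by finitely many of these neighbourhoods and subtract the corresponding functions $A_x\rho_x$. All of $Z_l$ is now good, which completes the induction.

For the final potential and small $\varepsilon$, every zero of $\eta+\varepsilon\,d\psi$ is good. The primitive of $\eta$ contributes nothing to the Levi form, so each zero has index at least $r$ by Lemma 3.2. Apply Proposition 3.1. ∎

## 5. The second lower bound

**Proposition 5.1.** *Suppose $d>0$. Let $I$ be a nonempty set of at most $d+1$ indices with $\chi_i\ne0$ for all $i\in I$. Then $\nu(\chi)\ge|I|$.*

The proof occupies this section.

### 5.1. A model of $M$

Put $N=d+1$. Take the flat cylinder $(\mathbb R/N\mathbb Z)\times[0,1]$. Let $t_j$ and $b_j$, for $j\in\mathbb Z/N$, be the integer points on its top and bottom circles. Glue the unit edges isometrically as follows.

- If $M$ is orientable, so that $N$ is odd, glue $[t_j,t_{j+1}]$ to $[b_{-j},b_{1-j}]$ by translation. Then $t_{j+1}\sim b_{1-j}\sim t_{j-1}$.
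- If $M$ is non-orientable, glue $[t_0,t_1]$ to $[b_0,b_1]$ by translation. For $1\le j<N$, glue $[t_j,t_{j+1}]$ to $[b_j,b_{j+1}]$ reversing direction. Then $t_1\sim b_1$, and $t_j\sim b_{j+1}$ and $b_j\sim t_{j+1}$ for $1\le j<N$.

In both cases all the vertices become a single point $o$. The resulting surface has Euler characteristic $1-N=-d$ and the same orientability as $M$. It is flat except for a cone angle $2\pi N$ at $o$.

The differential of the height coordinate gives a closed 1-form $\omega$, which is parallel and nonzero away from $o$. In a suitable conformal coordinate $z$ centred at $o$, the metric and the form are, up to positive constants,
$$|z^d\,dz|\qquad\text{and}\qquad\mathrm{Re}(z^d\,dz).$$

The class $[\omega]$ is the intersection number with the core circle of the cylinder. This circle is two-sided. Its complement is connected, and is orientable exactly when $M$ is. By the classification of surfaces, any simple closed curve $\gamma\subset M$ with these properties is the core circle for some identification of $M$ with the model.

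### 5.2. Reduction to proportional coordinates

We can choose such a $\gamma$ with $\chi_i(\gamma)\ne0$ for all $i\in I$. To see this, write $M$ as an orientable surface $S$ of positive genus with at most two boundary circles, each capped by a Möbius band. The map $H_1(S;\mathbb R)\to H_1(M;\mathbb R)$ is onto. Every nonseparating simple closed curve in $S$ has the properties listed above.

Such curves realise every integral class of $S$ that becomes primitive when the boundary is capped by discs. (If there are two boundary circles, pushing one of them around a dual curve adds its class.) These classes do not lie in finitely many hyperplanes, so $\gamma$ exists.

Identify $M$ with the model using $\gamma$, and put $c_i=\chi_i(\gamma)$. The Dehn twist $\tau$ about $\gamma$, in the appropriate direction, acts on $H^1(M;\mathbb R)$ by $\xi\mapsto\xi+\xi(\gamma)[\omega]$. It acts diagonally on $X$, and
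$$\tfrac1j(\tau^j)^*\chi\longrightarrow(c_1[\omega],\dots,c_n[\omega])\qquad(j\to\infty).$$
By the openness and invariance in (F1), it suffices to prove the proposition for this limit. (A related use of automorphisms appears in [CEP].) So assume from now on that
$$\chi_i=c_i[\omega]\ \text{ for all } i,\qquad c_i\ne0\ \text{ for }i\in I.$$

### 5.3. Weights

Put $a_{ij}=1$ if $i,j\in I$ and $c_ic_j<0$. Put $a_{ij}=\delta$ for all other pairs $i\neq j$. For disjoint sets $B,B'$ write
$$a(B)=\sum_{i<j,\ i,j\in B}a_{ij},\qquad a(B,B')=\sum_{i\in B,\ j\in B'}a_{ij}.$$
For small $\delta>0$ we have
$$d\cdot a(B)>a(B,I\setminus B)+2\delta|B|\qquad\text{for every zero-sum }B\subset I.\tag{3}$$

It suffices to check (3) at $\delta=0$. Suppose $B$ has $b_+$ indices with $c_i>0$ and $b_-$ with $c_i<0$. Both numbers are positive, and $a(B)=b_+b_-$. The set $I\setminus B$ has at most $d-1$ elements. Each contributes at most $\max(b_+,b_-)\le b_+b_-$ to $a(B,I\setminus B)$. This proves (3). Fix such a $\delta$.

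### 5.4. The form and the potential

Rescale $z$ so that the closure of $D=\{|z|<1\}$ lies in its chart. Put $D_0=\{|z|<1/2\}$. Choose a smooth function $u$ on $M$ such that:

- $u=0$ on $\overline{D_0}$;
- on $1/2<|z|\le1$, the function $u$ is radial with positive radial derivative;
- outside $D$, it has finitely many critical points, and its Laplacian is negative at each of them.

To construct $u$, extend the radial function to a Morse function on $M\setminus D$ with only saddles and maxima. Then precompose with a diffeomorphism supported near the saddles that stretches their negative directions.

Let $U$ be a union of small open flat discs around these critical points. Take their closures disjoint from each other and from $\overline D$, with the Laplacian of $u$ negative on $\overline U$. Fix a closed disc $Q\subset U$.

Choose a smooth function $\phi$ on $M$ all of whose critical points lie in the interior of $Q$. Set
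$$\omega_i=c_i\omega\quad(i\in I),\qquad\omega_i=c_i\omega+L\,d\phi\quad(i\notin I).$$
Fix $L$ so large that, for every $B\not\subset I$, the form $\omega_B$ has no zeros outside $Q$. The form $\eta=\sum\mathrm{pr}_i^*\omega_i$ represents $\chi$.

Choose a logarithmic kernel $g$ with $g=\log|z-z'|$ on $\mathrm{Conf}_2(D)$ and $g=0$ on $D\times U$. Choose a smooth function $v$ on $M$ equal to $-|z|^2$ on $D$. For a constant $A>0$, to be fixed below, define the potential
$$\psi=-\sum_{i<j}a_{ij}\,g(x_i,x_j)+\sum_i\big(Au(x_i)+\delta v(x_i)\big).$$

### 5.5. Locating the limit points

**Lemma 5.2.** *If $A$ is large, every limit point lies in $(\{o\}\cup U)^n$.*

*Proof.* Let $x$ be a limit point. By Lemma 3.3, every block located outside $Q$ is contained in $I$. Call a block $B$ *free* if $x_B\notin Q\cup\{o\}$. Since $\omega$ vanishes only at $o$, Lemma 3.3 also shows that free blocks are zero-sum.

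**Step 1: a balance equation.** In a flat coordinate $w$, let $R$ be the restriction to the diagonal of the smooth function $g-\log|w-w'|$. Flat coordinates differ by isometries, so $R$ is a well-defined smooth function on $M\setminus\{o\}$. Since $|dw|$ is a constant multiple of $|z^d\,dz|$,
$$R=-d\cdot\log|z|+\text{const}\qquad\text{on }D\setminus\{o\}.\tag{4}$$

Let $B$ be free, and use a flat coordinate at $x_B$ in the adapted chart. Consider a vector field translating all coordinates in $B$ by the same vector. The form $\eta$ vanishes identically on this field, because $\omega$ is parallel and $\sum_{i\in B}c_i=0$. The logarithms in (2) are invariant under it.

Hence $d\theta$ vanishes on this field at each zero of $\eta+\varepsilon\,d\psi$ in the chart, and by continuity at $x$. This says that $x_B$ is a critical point of
$$E_B(y)=-a(B)R(y)-\sum_{B'\ne B}a(B,B')\,g(y,x_{B'})+|B|\big(Au(y)+\delta v(y)\big),$$
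where $B'$ runs over the other blocks of $x$.

**Step 2: all coordinates lie in $D\cup U$.** Let $\zeta=\beta\,\mathrm{grad}\,u$, where $\beta\ge0$ is a smooth function vanishing exactly on $Q$. This smooth vector field vanishes on $D_0\cup Q$. The function $du(\zeta)$ is nonnegative everywhere, and positive on the compact set $M\setminus(D\cup U)$.

Sum the equations $dE_B(\zeta(x_B))=0$ over the free blocks. Since $\zeta$ vanishes at all other blocks, the terms involving $g$ combine into
$$-\sum_{\{B,B'\}}a(B,B')\,dg\big(\zeta(x_B),\zeta(x_{B'})\big).$$
This is bounded independently of $x$. Indeed, in any conformal chart the singular part of each term is a fixed multiple of $\mathrm{Re}\frac{\zeta(z)-\zeta(z')}{z-z'}$, and $\zeta$ is Lipschitz. The functions $dR(\zeta)$ and $dv(\zeta)$ are also bounded. Therefore
$$A\sum_i du(\zeta)(x_i)\le C,$$
with $C$ independent of $A$ and $x$. For large $A$ this forces every $x_i$ into $D\cup U$.

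**Step 3: no coordinate lies in $D\setminus\{o\}$.** Let $\mathcal F$ be the set of blocks located in $D\setminus\{o\}$. They are free. For $B\in\mathcal F$, evaluate $dE_B$ at $x_B$ on the field generating dilations of $z$, and sum over $\mathcal F$. The contributions are as follows.

- By (4), the term $-a(B)R$ contributes $d\cdot a(B)$.
- Blocks located in $U$ contribute nothing, since $g=0$ on $D\times U$.
- An unordered pair of blocks $B,B'$ in $D$, at least one of them in $\mathcal F$, contributes $-a(B,B')$. This follows from $\frac{z}{z-z'}+\frac{z'}{z'-z}=1$, which also covers the case $z'=0$.
- The term $|B|(Au+\delta v)$ contributes at least $-2\delta|B|$.

All blocks located in $D$ are contained in $I$. So
$$0\ \ge\ \sum_{B\in\mathcal F}\big(d\cdot a(B)-a(B,I\setminus B)-2\delta|B|\big).$$
By (3), $\mathcal F$ is empty. ∎

### 5.6. End of the proof

On the open set $W=(D_0\cup U)^n$, use the coordinate $z$ on $D_0$ and one fixed flat coordinate on each disc of $U$. On each component of $W$, and modulo pluriharmonic functions,
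$$\psi=-\delta\sum_{x_i\in D_0}|z_i|^2+A\sum_{x_i\in U}u(x_i)+\theta_0 .$$
Here $\theta_0$ depends only on the coordinates lying in $U$, has bounded second derivatives, and is independent of $A$. So for large $A$ the Levi form of $\psi$ is negative definite throughout $X\cap W$.

Fix $A$ large enough for this and for Lemma 5.2. For small $\varepsilon$, all zeros of $\eta+\varepsilon\,d\psi$ lie in $W$. A local primitive of $\eta$ is pluriharmonic in the variables indexed by $I$. So each zero has index at least $|I|$ by Lemma 3.2. Proposition 3.1 now proves Proposition 5.1. ∎

## 6. Upper bounds

Let $\Lambda$ be the field of formal series $\sum_{\lambda\in\mathbb R}a_\lambda t^\lambda$ over $\mathbb F_2$ having finitely many terms below any given exponent. For a real degree-one class $\xi$ on a space, let $\Lambda_\xi$ be the rank-one local system with monodromy $t^\xi$. We work in characteristic two so that orientations play no role.

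**Lemma 6.1.** *Suppose $\chi$ is obtained from a character $\chi'\ne0$ of $P_k(M)$ by inserting $n-k\ge0$ zero coordinates. If $H_m(\mathrm{Conf}_k(M);\Lambda_{\chi'})\ne0$, then $\nu_{\mathbb Z}(\chi)\le m$.*

*Proof.* Write $G=P_n(M)$ and $\bar G=P_k(M)$, and let $J=\ker(G\to\bar G)$. Let $\mu\le m$ be least such that $H_\mu(\bar G;V\otimes\Lambda_{\chi'})\ne0$ for some finite-dimensional representation $V$ of $\bar G$ over $\mathbb F_2$. Consider the spectral sequence
$$E^2_{ab}=H_a\big(\bar G;H_b(J;\mathbb F_2)\otimes V\otimes\Lambda_{\chi'}\big)\ \Longrightarrow\ H_{a+b}(G;V\otimes\Lambda_\chi).$$
By (F4), each $H_b(J;\mathbb F_2)$ is finite-dimensional. So all columns with $a<\mu$ vanish, and $H_\mu(G;V\otimes\Lambda_\chi)=E^2_{\mu0}\ne0$.

Suppose $[\chi]\in\Sigma^m(G;\mathbb Z)$. Then the free complex in (F3) has a chain contraction in degrees $\le m$. It therefore stays exact in these degrees after tensoring with the $\widehat{\mathbb ZG}_\chi$-module $V\otimes\Lambda_\chi$. This is a contradiction. ∎

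**Proposition 6.2.** *If $d>0$, then $\nu_{\mathbb Z}(\chi)\le s(\chi)$.*

*Proof.* Put $s=s(\chi)$, and let $\chi'$ consist of the nonzero coordinates of $\chi$. By (F4), $P_s(M)$ has homological dimension at most $s+1$, and its Euler characteristic is nonzero of sign $(-1)^s$. So its homology with coefficients in $\Lambda_{\chi'}$ cannot vanish in all degrees $\le s$. Apply Lemma 6.1. ∎

The remaining two bounds use the following computation. Let $0\ne\xi\in H^1(M;\mathbb R)$. Then $H_0(M;\Lambda_\xi)=H_2(M;\Lambda_\xi)=0$, so $H_1(M;\Lambda_\xi)$ has dimension $d$. For $y\in M$, the homology of $M\setminus\{y\}$ with coefficients in $\Lambda_\xi$ is concentrated in degree one.

As $y$ varies, the spaces $H_1(M\setminus\{y\};\Lambda_\xi)$ form a local system $\mathcal H_\xi$ on $M$. The sequences of the pairs $(M,M\setminus\{y\})$ give an exact sequence of local systems
$$0\to\Lambda_\xi\to\mathcal H_\xi\to\Lambda^d\to0.\tag{5}$$
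The last term is constant. The first is generated by a small circle around $y$.

Let
$$Y_a=\{(y_0,\dots,y_a)\in M^{a+1}:y_i\ne y_0\text{ for }i\ge1\}.$$
This space contains $\mathrm{Conf}_{a+1}(M)$, and it fibres over $M$ with fibre $(M\setminus\{y_0\})^a$. If $\xi_1,\dots,\xi_a\ne0$, the twisted homology of the fibre is concentrated in degree $a$. Hence
$$H_a\big(Y_a;\Lambda_{(\xi_0,\dots,\xi_a)}\big)=H_0\big(M;\Lambda_{\xi_0}\otimes\mathcal H_{\xi_1}\otimes\dots\otimes\mathcal H_{\xi_a}\big),\tag{6}$$
and the inclusion of a fibre induces the projection onto these coinvariants.

**Proposition 6.3.** *If $d=0$ and $\sum_i\chi_i=0$, then $\nu_{\mathbb Z}(\chi)\le n-p(\chi)$.*

*Proof.* Choose $p=p(\chi)$ disjoint zero-sum sets. By maximality they partition $\{1,\dots,n\}$, and those of size at least two contain no index with $\chi_i=0$.

For each set $B$ of the partition, apply (6) to the classes $(\chi_i)_{i\in B}$, with $a=|B|-1$. Since $d=0$, (5) gives $\mathcal H_\xi\cong\Lambda_\xi$. Since $B$ is zero-sum, the local system on the right of (6) is constant of rank one.

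Thus the left side of (6) is one-dimensional. It is generated by the torus $T_B$ in which $y_0$ is fixed and $y_1,\dots,y_a$ run over small circles of distinct radii around it. For $a=0$ this torus is a point.

Place the tori for different $B$ in disjoint discs of $M$. Their product lies in $X$, and $\Lambda_\chi$ is trivial on it. Under the inclusion $X\subset\prod_BY_{|B|-1}$, its class maps to a cross product of nonzero classes. So $H_{n-p}(X;\Lambda_\chi)\ne0$. Apply Lemma 6.1. ∎

**Proposition 6.4.** *Let $\chi=(-\xi,\xi,\dots,\xi,0,\dots,0)$, with $d+1$ copies of $\xi\ne0$. Then $\nu_{\mathbb Z}(\chi)\le d+1$.*

*Proof.* Put $a=d+1$, $M'=M\setminus\{y_0\}$ and $\chi'=(-\xi,\xi,\dots,\xi)$. By (5), $\mathcal H_\xi$ has rank $a$ and determinant $\Lambda_\xi$. Exterior multiplication therefore maps $\Lambda_{-\xi}\otimes\mathcal H_\xi^{\otimes a}$ onto the constant system $\Lambda$. By (6), the map $H_a((M')^a)\to H_a(Y_a)$, with coefficients in $\Lambda_{\chi'}$, is nonzero.

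We claim that $H_a(\mathrm{Conf}_a(M'))\to H_a((M')^a)$ is onto. Let $\Delta_l$ be the union of the diagonals in $(M')^l$. By Poincaré duality and the long exact sequence for compactly supported cohomology, it suffices to show that $H^a_c(\Delta_a)=0$.

We prove by induction on $l$ that
$$H^j_c(\Delta_l)=0\quad(j\ge l),\qquad H^j_c(\mathrm{Conf}_l(M'))=0\quad(j>l),$$
for all coefficient systems $\Lambda_{(m_1\xi,\dots,m_l\xi)}$ with positive integers $m_i$.

The space $\Delta_1$ is empty. For $l>1$, the space $\Delta_l$ is stratified by configuration spaces of fewer than $l$ points, carrying coefficient systems of the same kind. This gives the first assertion. The second follows from the exact sequence
$$H_c^{j-1}(\Delta_l)\to H_c^j(\mathrm{Conf}_l(M'))\to H_c^j((M')^l),$$
whose last term vanishes for $j\ne l$ by duality and the Künneth formula. This proves the claim.

Hence $\mathrm{Conf}_a(M')\to Y_a$ is nonzero on $H_a$. This map factors through $\mathrm{Conf}_{a+1}(M)$, so $H_a(\mathrm{Conf}_{a+1}(M);\Lambda_{\chi'})\ne0$. Apply Lemma 6.1. ∎

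## 7. Proofs of the theorems

By (F1), $\nu\le\nu_{\mathbb Z}$.

**Theorem A** follows from Propositions 4.1 and 6.3. ∎

**Theorem B.** The inequalities are Propositions 4.1, 5.1 and 6.2. They give $\nu=\nu_{\mathbb Z}=s$ when $s\le d+1$, and $\nu\ge d+1$ otherwise. This proves (1) in both stated ranges. The last assertion follows from Propositions 5.1 and 6.4. ∎

**Theorem C.** A nonzero character of $B_n(M)$ restricts to a nonzero $S_n$-invariant character of $P_n(M)$. The restriction therefore has the form $\chi=(\xi,\dots,\xi)$ with $\xi\ne0$, so $p(\chi)=0$ and $s(\chi)=n$.

If $d>0$, Theorem B gives $\nu(\chi)=\nu_{\mathbb Z}(\chi)=n$. If $d=0$, Theorem A gives $\nu(\chi)=\infty$. These conclusions pass to $B_n(M)$ by (F1). The character sphere of $B_n(M)$ is nonempty, since $H^1(X/S_n;\mathbb R)=H^1(X;\mathbb R)^{S_n}\ne0$. The statement about the commutator subgroup now follows from (F2). ∎

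## References

- [AF] A. Andreotti, T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. 69 (1959).
- [Bi] R. Bieri, *Deficiency and the geometric invariants of a group* (with an appendix by P. Schweitzer), J. Pure Appl. Algebra 208 (2007).
- [BR] R. Bieri, B. Renz, *Valuations on free resolutions and higher geometric invariants of groups*, Comment. Math. Helv. 63 (1988).
- [CEP] T. Church, M. Ershov, A. Putman, *On finite generation of the Johnson filtrations*, J. Eur. Math. Soc. 24 (2022).
- [De] T. Delzant, *L'invariant de Bieri–Neumann–Strebel des groupes fondamentaux des variétés kählériennes*, Math. Ann. 348 (2010).
- [Di] A. Dimca, *Characteristic varieties and logarithmic differential 1-forms*, arXiv:0805.4377.
- [DPS] A. Dimca, Ş. Papadima, A. Suciu, *Non-finiteness properties of fundamental groups of smooth projective varieties*, J. Reine Angew. Math. 629 (2009).
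- [FGS] M. Farber, R. Geoghegan, D. Schütz, *Closed 1-forms in topology and geometric group theory*, Russian Math. Surveys 65 (2010).
- [FN] E. Fadell, L. Neuwirth, *Configuration spaces*, Math. Scand. 10 (1962).
- [KMM] N. Koban, J. McCammond, J. Meier, *The BNS-invariant for the pure braid groups*, Groups Geom. Dyn. 9 (2015).
- [Li] Yuan Liu, *A Lefschetz alternative for real characters on smooth quasi-projective varieties*, arXiv:2611.11195.
- [LP] C. Llosa Isenrich, P. Py, *Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices*, Invent. Math. 235 (2024).
- [LS] Yongqiang Liu, A. Suciu, *Twisted homology jump loci, twisted Alexander polynomials, and Σ-invariants*, arXiv:2605.28595.
- [PaS] Ş. Papadima, A. Suciu, *Bieri–Neumann–Strebel–Renz invariants and homology jumping loci*, arXiv:0812.2660.
- [PS] C. de Miranda e Pereiro, W. Sgobbi, *The BNS invariants of the braid groups and pure braid groups of some surfaces*, arXiv:2308.12377.
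- [Re] B. Renz, *Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen*, dissertation, Frankfurt, 1988.
- [Ro] V. Rogov, *The Bieri–Neumann–Strebel sets of quasi-projective groups*, arXiv:2408.06250.
- [Su] A. Suciu, *Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs*, arXiv:2604.24986.
- [Za] M. Zaremsky, *Separation in the BNSR-invariants of the pure braid groups*, arXiv:1507.08597.
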